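# A one-invariant proof of the weighted chairman assignment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Reis proved that a weighted fractional assignment with $m$ rows can be rounded in linear time so that every prefix of every row changes by at most $1-\frac1{2m-2}$ times the largest weight. We give a short, self-contained proof with the same optimal constant and running time. The hard half of the theorem becomes one inequality, checked by an induction with two cases. The same inequality lets us replace the largest weight by the largest weight so far, and determine exactly which row-dependent error bounds below that weight can be guaranteed.

## 1. Introduction

A *fractional assignment* is a matrix $x\in[0,1]^{m\times n}$ whose columns each sum to $1$. An *assignment* is such a matrix $y$ with entries in $\{0,1\}$. We say that row $i$ *receives* column $j$ if $y_{ij}=1$. Given weights $d_1,\dots,d_n>0$, write
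$$
P_t(i)=\sum_{j\le t}d_jx_{ij},\qquad N_t(i)=\sum_{j\le t}d_jy_{ij},\qquad d(t,T]=\sum_{t<j\le T}d_j .
$$
Both $P_t(i)$ and $N_t(i)$ are zero at $t=0$ and nondecreasing in $t$. Moreover, $\sum_iP_t(i)=\sum_iN_t(i)=d(0,t]$.

**Theorem 1 (Liu and Reis [4]).** *Let $m\ge2$. Given a fractional assignment $x$ and weights $d\in\mathbb R^n_{>0}$, one can compute in linear time an assignment $y$ such that*
$$
|P_t(i)-N_t(i)|\le\Big(1-\frac1{2m-2}\Big)\max_{j\in[n]}d_j\qquad\text{for all } i\in[m],\ t\in[n].
$$

As in [4], linear time means $O(mn)$ arithmetic operations and comparisons.

**Previous work.** For unit weights, Tijdeman [6] proved the bound $1$ and showed that no constant below $1-\frac1{2m-2}$ is possible. Meijer [5] attained that constant, and Tijdeman [7] then attained it with an earliest-deadline rule. Angel, Holroyd, Martin and Propp [1] gave a short inductive analysis of such a rule, for unit weights and the weaker bound $1$.

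Liu and Reis note that the earlier approaches rely on integrality and do not directly extend to weights. They adapt Tijdeman's rule and analyse it by an extremal argument built from five claims. Theirs is the only proof of Theorem 1 that I know of. The weighted carpooling and Morell–Skutella conjectures would each have implied the bound $\max_jd_j$, but both have since been disproved [2].

**What is new.** The contribution is the analysis. The rule is that of [7, 4], with small changes to the thresholds, and the pattern of the induction comes from [1]. The new ingredient is an invariant that needs no integrality and gives the optimal constant. With the largest weight scaled to $1$, it reads:

> Ignore every debt of size at most 1, and count every other debt in full. The total never exceeds the weight still to come, plus 1.

Section 2 is the entire proof of Theorem 1 and uses no outside result. Section 3 compares it with the earlier proofs. Section 4 proves a stronger theorem by the same argument.

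## 2. Proof of Theorem 1

Scale the weights so that $\max_jd_j=1$, and put $\varepsilon=\frac1{2m-2}$. Since $m\ge2$, we have $m\varepsilon\le1$.

**The rule.** At step $t=1,\dots,n$, call row $i$ *ready* if
$$P_t(i)-N_{t-1}(i)\ge\varepsilon d_t .$$
The *deadline* of row $i$ is the least $T\in[n]$ with
$$P_T(i)-N_{t-1}(i)>1-\varepsilon,$$
or $n+1$ if there is none. Give column $t$ to a ready row whose deadline is earliest among the ready rows.

Some row is ready, because the $m$ numbers $P_t(i)-N_{t-1}(i)$ sum to $d_t\ge m\varepsilon d_t$. A row's deadline never decreases. So, after computing the sums $P_t(i)$, we can maintain the deadlines with one forward-moving pointer per row, and the total time is $O(mn)$.

**Lower bound.** The error $P_t(i)-N_t(i)$ starts at $0$ and can decrease only when row $i$ receives column $t$. The row is then ready, so the new error is at least $\varepsilon d_t-d_t\ge-(1-\varepsilon)$.

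**Upper bound.** Fix $T\in[n]$. Define the *debt* to row $i$ after step $t$ as
$$z_t(i)=P_T(i)-N_t(i)+\varepsilon ,$$
and call a debt *large* if it exceeds $1$. Thus $z_{t-1}(i)$ is large exactly when the deadline of row $i$ at step $t$ is at most $T$. Let $L_t$ be the sum of the large debts after step $t$. We claim that
$$
\boxed{\,L_t\le 1+d(t,T]\,}\qquad(0\le t\le T).\tag{1}
$$
At $t=T$ this says $L_T\le1$. Hence no debt is large, that is, $P_T(i)-N_T(i)\le1-\varepsilon$ for all $i$, as required.

We prove (1) by induction on $t$. At $t=0$ all debts are positive, and they sum to $m\varepsilon+d(0,T]\le 1+d(0,T]$. Now let $1\le t\le T$, and let row $s$ receive column $t$. Its debt falls by $d_t$, and the other debts do not change.

*Case 1: $z_{t-1}(s)$ is large.* Either this debt stays large and the sum falls by $d_t$, or it leaves the sum, which then falls by more than $1\ge d_t$. So $L_t\le L_{t-1}-d_t\le1+d(t,T]$.

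*Case 2: $z_{t-1}(s)$ is not large.* Every row $i$ with a large debt had an earlier deadline than $s$, so it was not ready. Hence $N_t(i)=N_{t-1}(i)>P_t(i)-\varepsilon$, and therefore
$$z_t(i)<P_T(i)-P_t(i)+2\varepsilon .$$
There are at most $m-1$ such rows, since $s$ is not one of them. The increments $P_T(i)-P_t(i)$ are nonnegative and sum over all rows to $d(t,T]$. So
$$L_t\le d(t,T]+2\varepsilon(m-1)=d(t,T]+1. \qquad\blacksquare$$

## 3. Comparison with the earlier proofs

**The proof of Liu and Reis.** The existence of a ready row, the lower bound and the running time are easy in both proofs. The difficulty in [4] is the upper bound (Lemma 8 and Claims 9–13 in the arXiv version). That argument has four stages:

1. It assumes a nonempty set of violating rows and selects the last step at which a row with a late deadline was chosen. A separate averaging argument shows that this step exists.
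2. It defines a second set of rows from that step. It shows that this set contains all violating rows and all rows chosen between that step and the violation.
3. It bounds the errors of these rows at both ends of the interval. One of these bounds requires tracing the last column each row received.
4. It combines the estimates in a seven-line calculation to reach a contradiction.

Inequality (1) replaces all four stages. There is no extremal step to construct and no history to trace, since we only compare step $t$ with step $t-1$. What remains of their argument is the count that produces the constant: at most $m-1$ rows, each costing $2\varepsilon$.

**The unweighted induction.** For unit weights, Angel, Holroyd, Martin and Propp [1] prove
$$\sum_i\max\{0,\lfloor P_T(i)-N_t(i)\rfloor\}\le T-t$$
by an induction with the same two cases. The left side counts the columns still owed. With weights, the first case breaks down, because subtracting $d_t<1$ need not change a floor. Even for unit weights, their inequality gives only the bound $1$.

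We replace the floor by the function that equals $z$ for $z>1$ and $0$ otherwise. Its single jump removes both obstacles.

- **Weights.** A nonzero term can absorb any column in full, whatever its weight. This is Case 1.
- **The optimal constant.** A sum of such terms that is at most $1$ must be zero. So the invariant can carry one unit of slack at no cost. This unit pays for a margin $\varepsilon$ on each side of each of $m-1$ rows, which gives $\varepsilon=\frac1{2(m-1)}$.

**The scheduling application.** A ready row has $P_t(i)>0$, so no row receives a column before its first nonzero entry in $x$. This is the only further property of the rounding used in [4] to obtain the $(3-\frac1{m-1})$-approximation for maximum flow-time with machine closing times. Section 2 therefore supports that application as well.

## 4. A stronger theorem from the same invariant

This section is not needed for Theorem 1. Section 2 used the value of $\varepsilon$ three times: to find a ready row, to start the induction, and in Case 2. If each row has its own two margins, these uses become three conditions, and each turns out to be necessary. We can also replace the largest weight by the running maximum
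$$M_t=\max_{j\le t}d_j,\qquad M_0=0 .$$
For unit weights and identical columns, a version of Tijdeman's rule with two separate constants appears in [3].

**Theorem 2.** *Let $m\ge2$ and $\alpha,\beta\in(0,1)^m$. Suppose that*
$$
\text{(A)}\ \ \sum_i\alpha_i\le1,\qquad
\text{(B)}\ \ \sum_i\beta_i\le1,\qquad
\text{(C)}\ \ \sum_{i\ne k}(\alpha_i+\beta_i)\le1\ \text{ for every }k\in[m].
$$
*Then, for every fractional assignment and all positive weights, one can compute in linear time an assignment with*
$$
-(1-\alpha_i)M_t\le P_t(i)-N_t(i)\le(1-\beta_i)M_t\qquad\text{for all } i,t. \tag{2}
$$
*Conversely, if any of* (A), (B), (C) *fails, then some instance with unit weights and at most $m-1$ columns has no assignment satisfying* (2).

Taking $\alpha_i=\beta_i=\frac1{2m-2}$ gives Theorem 1 with $\max_{j\le t}d_j$ in place of $\max_{j\le n}d_j$. The converse shows that its constant is optimal.

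**Proof of sufficiency.** At step $t$, call row $i$ ready if $P_t(i)-N_{t-1}(i)\ge\alpha_id_t$. Let its deadline be the least $T\in[n]$ with
$$P_T(i)>N_{t-1}(i)+(1-\beta_i)M_t,$$
or $n+1$ if there is none. Apply the same rule as before.

A ready row exists by (A). Deadlines never decrease, so the time is $O(mn)$. Just after receiving column $j$, row $i$ has error at least $-(1-\alpha_i)d_j$. This gives the lower bound in (2).

For the upper bound, fix $T$. Let $L_t(M)$ be the sum of those numbers $P_T(i)-N_t(i)+\beta_iM$ that exceed $M$. We show by induction that
$$L_t(M_t)\le M_t+d(t,T]\qquad(0\le t\le T).$$
At $t=T$ this forces the sum to be empty, which is the upper bound in (2). At $t=0$ it holds with equality.

For the inductive step, first raise $M$ from $M_{t-1}$ to $M_t$. No new term enters the sum, since $\beta_i<1$, and any term that leaves was positive. By (B), the remaining terms grow by at most $M_t-M_{t-1}$ in total. Hence
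$$L_{t-1}(M_t)\le M_t+d(t-1,T].$$
The rows contributing to this sum are those whose deadline at step $t$ is at most $T$. Let row $s$ receive column $t$.

If $s$ contributes, its term exceeds $M_t\ge d_t$, so the sum falls by at least $d_t$, as required. Otherwise every contributing row $i$ differs from $s$ and is not ready. Its term is then less than
$$P_T(i)-P_t(i)+(\alpha_i+\beta_i)M_t .$$
Summing and applying (C) with $k=s$ completes the induction.

**Proof of necessity.** Take unit weights, and let $\sigma>1$ be the sum in the condition that fails.

*If (A) fails,* take one column with entries $\alpha_i/\sigma$. The row $i$ that receives it has error $\alpha_i/\sigma-1<-(1-\alpha_i)$.

*If (B) fails,* take $m-1$ identical columns with entries $(1-\beta_i/\sigma)/(m-1)$. Some row $i$ receives nothing, and its final error is $1-\beta_i/\sigma>1-\beta_i$.

*If (C) fails for $k$,* we adapt the example of [4, Proposition 3]. The first column has entry $\alpha_i/\sigma$ in each row $i\ne k$, and its remaining mass in row $k$. If $m>2$, append $m-2$ identical columns with entry $0$ in row $k$ and entry
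$$\frac{1-(\alpha_i+\beta_i)/\sigma}{m-2}$$
in each row $i\ne k$. These entries are nonnegative and sum to $1$. For every $m\ge2$, each row $i\ne k$ now has total $1-\beta_i/\sigma>1-\beta_i$.

The lower bound in (2) forces row $k$ to receive the first column. The upper bound forces each of the other $m-1$ rows to receive a column. Only $m-2$ columns remain, so this is impossible. $\blacksquare$
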